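\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\let\phi\varphi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\title[Almost isometric similarities]{A short proof that completely bounded isomorphisms are similar to almost isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi:\A\to\B$ be a unital completely bounded isomorphism of operator algebras. Clou\^atre proved that, for suitable invertible operators $X$ and $Y$, the map
$$
XaX^{-1}\mapsto Y\phi(a)Y^{-1}
$$
is a complete contraction that nearly preserves the norms of finitely many prescribed elements with non-zero spectral radius. He also gave a weaker estimate for arbitrary elements. We give a short proof of both statements. It takes $X$ to nearly minimize a product of norms, and uses no iteration, limiting argument or perturbation of spectra. The constant in the weaker estimate becomes explicit, and an example in $M_4(\C)$ shows that it is optimal. The same proof extends the stronger estimate to all elements outside the Jacobson radical.
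\end{abstract}
\maketitle

\section{Introduction}

Similarity problems ask how much can be gained by replacing the norm of a Hilbert space with an equivalent Hilbertian one. The prototype is due to Sz.-Nagy \cite{nagy}: if the positive and negative powers of an operator are uniformly bounded, then such a change of norm makes it unitary. Contractions are harder to recognize. Boundedness of the positive powers is not enough, as Foguel showed \cite{foguel}, and neither is polynomial boundedness, by Pisier's solution of the Halmos problem \cite{pisier}. The right condition is complete boundedness. For representations of $C^*$-algebras this was found by Haagerup \cite{haagerup}, and for general operator algebras by Paulsen \cite{paulsen1}. We use the quantitative form given in \cite{paulsen2}.

\begin{theorem}[Paulsen]\label{t-paulsen}
If $\theta$ is a unital completely bounded homomorphism from a unital operator algebra into $B(\hil)$, then $S\theta(\cdot)S^{-1}$ is completely contractive for some invertible $S\in B(\hil)$ with $\|S\|\|S^{-1}\|\leq\|\theta\|_{cb}$.
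\end{theorem}

Suppose now that $\phi:\A\to\B$ is a unital \emph{completely bounded isomorphism}, meaning that both $\phi$ and $\phi^{-1}$ are completely bounded homomorphisms. Clou\^atre \cite{clouatre} asked whether invertible operators $X$ and $Y$ can be found that make
\begin{equation}\label{e-map}
XaX^{-1}\mapsto Y\phi(a)Y^{-1},\qquad a\in\A,
\end{equation}
a complete isometry. He showed that this is possible for $C^*$-algebras and uniform algebras, but not in general. Further positive cases were found by Clou\^atre and Marcoux \cite{CM}. Clou\^atre and Ramsey \cite[Theorem 3.3]{CR} obtained a version in which the algebras may first be represented on a larger space. For arbitrary algebras on their given spaces, the main theorem of \cite{clouatre} provides a substitute: the map \eqref{e-map} can be made completely contractive and almost isometric on a given finite set without quasi-nilpotent elements. Our purpose is to give a simpler proof of that theorem.

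The only earlier proof that we know is the original one. It applies Theorem \ref{t-paulsen} infinitely often to construct two interlaced sequences of similarities $X_n$ and $Y_n$. It then shows that the functions $\lambda\mapsto\|X_n(a+\lambda I)X_n^{-1}\|$ converge uniformly on the closed disc, moves the spectrum of each $a$ by a small scalar, and estimates the error caused by that move. We need none of these steps. We choose $X$ at the outset so that the product of the norms $\|XaX^{-1}\|$ over the finite set is nearly as small as possible. Passing to $\B$ and back by Theorem \ref{t-paulsen} increases none of these norms, so it cannot decrease any of them by much.

Two ingredients come from \cite{clouatre}: using Theorem \ref{t-paulsen} in both directions, and bounding norms from below by spectral radii. As in that paper, Theorem \ref{t-paulsen} is the only substantial result quoted. Minimizing a norm over an orbit is a familiar device, found for instance in the work of Kempf and Ness \cite{KN}, although we use no result from that theory.

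Section 2 contains the whole proof. The remaining sections are complements. Section 3 shows that our constant for arbitrary finite sets cannot be improved, and Section 4 weakens the assumption on quasi-nilpotent elements.

\section{Positive results}

Throughout this section, $\A\subset B(\hil_1)$ and $\B\subset B(\hil_2)$ are unital operator algebras and $\phi:\A\to\B$ is a unital completely bounded isomorphism. We begin with the minimization argument.

\begin{lemma}\label{l-min}
Let $a_1,\ldots,a_n\in\A$. For invertible $S\in B(\hil_1)$ put
$$
P(S)=\prod_{k=1}^n\|Sa_kS^{-1}\|,
$$
and suppose that $\inf_S P(S)>0$. Then, for each $\eta>0$, there are invertible operators $X\in B(\hil_1)$ and $Y\in B(\hil_2)$ for which \eqref{e-map} is completely contractive and
$$
\|Xa_kX^{-1}\|\leq(1+\eta)\|Y\phi(a_k)Y^{-1}\|,\qquad 1\leq k\leq n.
$$
\end{lemma}
\begin{proof}
Choose $X$ with $P(X)\leq(1+\eta)\inf_S P(S)$. Theorem \ref{t-paulsen}, applied to the unital completely bounded homomorphism $XaX^{-1}\mapsto\phi(a)$, gives $Y$ such that \eqref{e-map} is completely contractive. Applied to $Y\phi(a)Y^{-1}\mapsto a$, it gives an invertible $Z\in B(\hil_1)$ such that
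$$
\|ZaZ^{-1}\|\leq\|Y\phi(a)Y^{-1}\|\leq\|XaX^{-1}\|,\qquad a\in\A.
$$
The $n$ ratios $\|Xa_kX^{-1}\|/\|Za_kZ^{-1}\|$ are therefore at least $1$, and their product is $P(X)/P(Z)\leq1+\eta$. So each of them is at most $1+\eta$, and
\[
\|Xa_kX^{-1}\|\leq(1+\eta)\|Za_kZ^{-1}\|\leq(1+\eta)\|Y\phi(a_k)Y^{-1}\|.\qedhere
\]
\end{proof}

Write $r(a)$ for the spectral radius of $a$, so that $a$ is quasi-nilpotent exactly when $r(a)=0$. The next statement is \cite[Theorem 2.2]{clouatre}, with an explicit value for the constant $\rho(\e)$. We leave the zero element out of the finite set, since it satisfies both estimates trivially.

\begin{theorem}\label{t-main}
Put $\kappa=\|\phi\|_{cb}\|\phi^{-1}\|$. Given $\e>0$, put $\rho(\e)=\e/\kappa$. For every non-empty finite set $\A_0\subset\A\setminus\{0\}$ one can find invertible operators $X\in B(\hil_1)$ and $Y\in B(\hil_2)$ for which \eqref{e-map} is completely contractive and
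\begin{equation}\label{e-weak}
\|XaX^{-1}\|\leq(1+\e)\bigl(1+\e/\rho(\e)\bigr)\|Y\phi(a)Y^{-1}\|,\qquad a\in\A_0.
\end{equation}
If no element of $\A_0$ is quasi-nilpotent, the same operators also satisfy
\begin{equation}\label{e-sharp}
\|XaX^{-1}\|\leq(1+\e/\rho)\|Y\phi(a)Y^{-1}\|,\qquad a\in\A_0,
\end{equation}
where $\rho=\min_{a\in\A_0}r(a)$.
\end{theorem}
\begin{proof}
Suppose first that no element of $\A_0$ is quasi-nilpotent. For $a\in\A_0$ and invertible $S$ we have
$$
\|SaS^{-1}\|\geq r(SaS^{-1})=r(a)\geq\rho>0.
$$
Thus Lemma \ref{l-min} applies to the elements of $\A_0$. Taking $\eta=\min\{\e,\e/\rho\}$ gives both \eqref{e-weak} and \eqref{e-sharp}.

Otherwise only \eqref{e-weak} is required. Take $X=I$, and let $Y$ be the operator given by Theorem \ref{t-paulsen} for $\phi$. Then \eqref{e-map} is completely contractive, and every $a\in\A$ satisfies
\begin{equation}\label{e-kappa}
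\|a\|\leq\|\phi^{-1}\|\|\phi(a)\|\leq\|\phi^{-1}\|\|Y^{-1}\|\|Y\|\|Y\phi(a)Y^{-1}\|\leq\kappa\|Y\phi(a)Y^{-1}\|.
\end{equation}
Since $\kappa=\e/\rho(\e)$, this implies \eqref{e-weak}.
\end{proof}

In \cite{clouatre}, $\rho(\e)$ is an unspecified positive number said to depend only on $\e$. This must be read with $\phi$ fixed, because no choice works for all $\phi$ at once, as we show next. The value produced by the original proof depends on both $\phi$ and $\A_0$. Ours does not depend on $\A_0$, and depends on $\phi$ only through $\kappa$.

\section{A counter-example}

The estimate \eqref{e-kappa} looks crude, but in the presence of nilpotent elements it can be the best available. To see this we place an operator space in the corner of an algebra, as is done in \cite[Section 3]{clouatre} following a suggestion of Davidson. We then rescale matrix units around a $4$-cycle. This is a known source of non-spatial automorphisms in the theory of tridiagonal algebras; see Gilfeather and Moore \cite{GM}.

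Let $e_1,\ldots,e_4$ be the standard basis of $\C^4$ and let $E_{ij}$ be the matrix units. Put
$$
\A_0=\{E_{13},E_{14},E_{23},E_{24}\},\qquad \A=\C I+\operatorname{span}\A_0.
$$
Any two elements of $\A_0$ have product zero. Hence $\A$ is a commutative unital algebra, and for $t\geq1$ the formula
$$
\Psi\begin{pmatrix}\lambda&0&x&y\\0&\lambda&z&w\\0&0&\lambda&0\\0&0&0&\lambda\end{pmatrix}
=\begin{pmatrix}\lambda&0&tx&y\\0&\lambda&z&tw\\0&0&\lambda&0\\0&0&0&\lambda\end{pmatrix}
$$
defines a unital automorphism of $\A$.

\begin{theorem}\label{t-example}
We have $\|\Psi\|_{cb}\|\Psi^{-1}\|=t$. If $X,Y\in M_4(\C)$ are invertible and
$$
\|Y\Psi(a)Y^{-1}\|\leq\|XaX^{-1}\|\leq C\|Y\Psi(a)Y^{-1}\|,\qquad a\in\A_0,
$$
then $C\geq t$.
\end{theorem}
\begin{proof}
Given unit vectors $u_1,\ldots,u_4\in\R^2\subset\C^2$, let $V$ be the isometry $e_i\mapsto e_i\otimes u_i$. The complete contraction $a\mapsto V^*(a\otimes I)V$ multiplies $E_{ij}$ by $\langle u_i,u_j\rangle$. Fix unit vectors $u,v\in\R^2$ with $\langle u,v\rangle=1/t$. For $(u_1,\ldots,u_4)=(u,v,v,u)$, this map agrees with $\Psi^{-1}$ on $\A$. For $(u_1,\ldots,u_4)=(u,v,u,v)$, it agrees with $\Psi$ on $\A$ once it is followed by conjugation by $\operatorname{diag}(t,t,1,1)$. Thus $\|\Psi^{-1}\|\leq1$ and $\|\Psi\|_{cb}\leq t$. Evaluation at $I$ and at $E_{13}$ shows that both bounds are attained.

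For invertible $S$, the rank-one operator $SE_{ij}S^{-1}$ has norm $\|Se_i\|\|(S^{-1})^*e_j\|$. Therefore
$$
\|SE_{13}S^{-1}\|\|SE_{24}S^{-1}\|=\|SE_{14}S^{-1}\|\|SE_{23}S^{-1}\|.
$$
Put $p_{ij}=\|XE_{ij}X^{-1}\|$ and $q_{ij}=\|Y\Psi(E_{ij})Y^{-1}\|$ for $E_{ij}\in\A_0$. Using the identity above with $S=Y$ and with $S=X$, we find
$$
t^2q_{14}q_{23}=q_{13}q_{24}\leq p_{13}p_{24}=p_{14}p_{23}\leq C^2q_{14}q_{23}.
$$
As $q_{14}q_{23}>0$, we conclude that $C\geq t$.
\end{proof}

So the constant $\kappa$ in \eqref{e-kappa} cannot be lowered by any other choice of $X$ and $Y$ making \eqref{e-map} contractive, even on a set of four elements. In particular, \eqref{e-weak} forces $(1+\e)(1+\e/\rho(\e))\geq t$ in this example. Hence $\rho(\e)$ cannot be independent of the isomorphism, and $\e/\rho(\e)$ cannot in general tend to $0$ with $\e$. Taking $t>1$ also reproves the fact from \cite[Section 3]{clouatre} that \eqref{e-map} cannot always be made isometric.

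\section{An extension of the theorem}

Lemma \ref{l-min} needs a lower bound only for a product of norms, not for each factor. A quasi-nilpotent element can therefore be handled by pairing it with a suitable second element. We return to the setting of Section 2.

\begin{theorem}\label{t-radical}
Let $a_1,\ldots,a_n\in\A$, and suppose that there are $b_1,\ldots,b_n\in\A$ with $r(a_kb_k)>0$ for each $k$. Then, for each $\e>0$, there are invertible operators $X\in B(\hil_1)$ and $Y\in B(\hil_2)$ for which \eqref{e-map} is completely contractive and
$$
\|Xa_kX^{-1}\|\leq(1+\e)\|Y\phi(a_k)Y^{-1}\|,\qquad 1\leq k\leq n.
$$
\end{theorem}
\begin{proof}
For every invertible $S$ we have
$$
\|Sa_kS^{-1}\|\|Sb_kS^{-1}\|\geq\|Sa_kb_kS^{-1}\|\geq r(a_kb_k)>0.
$$
Hence Lemma \ref{l-min} applies to the list $a_1,b_1,\ldots,a_n,b_n$.
\end{proof}

When $\A$ is norm closed, its Jacobson radical is the set of those $a$ with $r(ab)=0$ for all $b\in\A$ (see \cite[Section 3.1]{aupetit}). Theorem \ref{t-radical} then covers every finite set disjoint from the radical. In particular, if $\A$ is semi-simple, commutative or not, then \eqref{e-map} can be made completely contractive and almost isometric on any finite set. This includes closed algebras containing the finite rank operators, which were treated by a separate argument in \cite[Section 5]{clouatre}. The four elements in Theorem \ref{t-example} lie in the radical, so the hypothesis cannot be dropped.

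\end{document}
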